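# A one-page proof of the tail bound for exponential stochastic barrier certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Chen, Xue, Sankaranarayanan and Zhan showed that if a diffusion has a vector-valued exponential barrier certificate, then the probability of a safety violation after time $T$ tends to zero. This reduces unbounded-time verification to bounded-time verification. We give a one-page proof starting from Itô's formula. The main observation is that the certificate's matrix has positive trace, so one coordinate of the certificate is already a scalar certificate. This proves the theorem without its boundedness hypothesis. A few more lines give a horizon that is uniform over initial distributions, under the original hypotheses.

## 1. The theorem and previous work

Let $X$ be a continuous adapted solution of
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$$
in $\mathbb R^n$. Here $b$ and $\sigma$ are continuous, $W$ is a Brownian motion, and the filtration satisfies the usual conditions. Write
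$$Lf=b\cdot\nabla f+\tfrac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2f).$$
The operator $L$ and all vector inequalities are understood coordinatewise, and $\mathbf 1$ is the all-ones vector.

Fix a Borel domain $D\subseteq\mathbb R^n$, an initial set $D_0\subseteq D$ and a Borel unsafe set $U\subseteq D$. None of these sets need be bounded. The initial state $X_0$ is random, with values in $D_0$. Put
$$\zeta=\inf\{t\ge0:X_t\notin D\},\qquad \tilde X_t=X_{t\wedge\zeta},\qquad q(T)=P(\exists t\ge T:\tilde X_t\in U).$$

A *certificate* consists of a function $V\in C^2(\mathbb R^n,\mathbb R^m)$, a vector $l\in(0,\infty)^m$, and a real $m\times m$ matrix $\Lambda$ with nonnegative off-diagonal entries, such that:

- **(C1)** $V\ge0$ on $D$.
- **(C2)** $LV\le-\Lambda V$ on $D$.
- **(C3)** $\Lambda V\le0$ on $\partial D$.
- **(C4)** $V\ge l$ on $U$.
- **(C5)** Every eigenvalue of $\Lambda$ has positive real part.

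The main result of Feng et al. is the following. They take $b,\sigma,V$ to be polynomial.

> **Theorem** ([1, Theorem 4]). Suppose there is a certificate with $V_i\le\alpha$ on $D_0$ for some index $i$ and some $\alpha>0$. Then for every $\varepsilon>0$ there is $T\ge0$ with $q(T)\le\varepsilon$.

**Previous work.** Scalar estimates of this kind go back to Kushner [2] and rest on Ville's maximal inequality [3]. Prajna, Jadbabaie and Pappas [4] brought the supermartingale method to safety verification. Vector barrier certificates for ODEs are due to Sogokon, Ghorbal, Tan and Platzer [5]. Xue [6, 7] has since obtained barrier bounds without the maximal inequality, but those results concern finite horizons and bounded domains.

The only proof of the vector theorem that I know is the one in [1]. It has four stages:

1. The process $e^{\Lambda t}V(\tilde X_t)$ is shown to be a supermartingale. This uses generators of stopped processes, the Markov property, Dynkin's formula, truncation and the conditional Fatou lemma.
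2. Doob's inequality is used to compare the suprema of two vector-valued paths.
3. The cases $m=1$ and $m>1$ are treated separately. The second requires an auxiliary matrix $M$, a threshold $T^*$, and estimates on products of matrix exponentials.
4. The theorem is deduced from the growth of $e^{MT}l$.

## 2. What is new

**Theorem 1.** Assume (C1)–(C5).

**(a)** Some diagonal entry $\lambda=\Lambda_{jj}$ is positive. For every such $j$ and every $T\ge0$,
$$q(T)\le E\min\{1,\ e^{-\lambda T}V_j(X_0)/l_j\}.$$
In particular, $q(T)\to0$ for every initial distribution.

**(b)** Let $g\in(0,\infty)^m$ and $T\ge0$ satisfy $e^{-\Lambda t}g\le l$ for all $t\ge T$. Then, for every $i$,
$$q(T)\le E[V_i(X_0)]/g_i .$$
In particular, if $V_i\le\alpha$ on $D_0$ for some $i$, then $q(T)\le\varepsilon$ for a $T$ depending only on $\Lambda$, $l$ and $\alpha/\varepsilon$.

Either part implies the theorem of Feng et al.

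Part (a) is the new route. It uses no matrix exponential and no stability theory, and it assumes neither boundedness nor integrability of $V(X_0)$. Its horizon is uniform over initial distributions whenever $V_j$ is bounded on $D_0$. This covers every bounded initial set. It also covers every certificate produced by the semidefinite program in [1], which imposes $V\le\alpha\mathbf 1$ on $D_0$.

Part (b) gives uniformity in all cases. It keeps the weight $e^{\Lambda t}$ from [1], but replaces the vector suprema, the auxiliary matrix and the case distinction by a single inequality.

## 3. The proof

From stochastic calculus we use Itô's formula and two basic facts [8]. A stopped Itô integral is a continuous local martingale. A bounded local martingale has constant mean, by dominated convergence.

The following lemma is Ville's classical stopping argument. We prove it so that no maximal inequality needs to be cited.

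**Lemma 2.** Let $H\in C^{1,2}([0,\infty)\times\mathbb R^n)$, and let $\kappa\le\infty$ be a stopping time. Suppose that $H(t,X_t)\ge0$ for all finite $t\le\kappa$, and that $(\partial_t+L)H(t,X_t)\le0$ for all $t<\kappa$. Then
$$P\big(H(t,X_t)\ge1\text{ for some finite }t\le\kappa\big)\le E\min\{1,H(0,X_0)\}.$$

*Proof.* By Itô's formula,
$$N_t:=H(0,X_0)+\int_0^{t\wedge\kappa}\nabla H(s,X_s)^{\mathsf T}\sigma(X_s)\,dW_s\ \ge\ H(t\wedge\kappa,X_{t\wedge\kappa})\ \ge\ 0 .$$
So on the event in question, the time $\theta=\inf\{t:N_t\ge1\}$ is finite.

Consider the local martingale
$$Z_t=\min\{1,N_0\}+(N_{t\wedge\theta}-N_0).$$
It equals $1$ if $N_0\ge1$, and it equals $N_{t\wedge\theta}$ otherwise. By continuity, $0\le Z_t\le1$, and $Z_t=1$ when $\theta\le t$. Hence $P(\theta\le t)\le EZ_t=EZ_0$. Let $t\to\infty$. ∎

**Proof of Theorem 1.** By continuity, (C1) and (C2) hold on $\overline D$, which contains $X_t$ for all finite $t\le\zeta$.

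By (C5), $\operatorname{tr}\Lambda>0$, so some $\lambda=\Lambda_{jj}$ is positive. The other entries of row $j$ are nonnegative, so
$$(\Lambda V)_j\ge\lambda V_j\quad\text{on }\overline D.\tag{1}$$
The right side is positive on $U$, so (C3) gives $U\cap\partial D=\varnothing$. From time $\zeta$ on, $\tilde X$ rests on $\partial D$. Thus every visit to $U$ occurs before $\zeta$, and Lemma 2 with $\kappa=\zeta$ gives
$$q(T)\le E\min\{1,H(0,X_0)\}\tag{2}$$
for every $H\in C^{1,2}$ satisfying
$$H\ge0\ \text{ and }\ (\partial_t+L)H\le0\ \text{ on }[0,\infty)\times\overline D,\qquad H\ge1\ \text{ on }[T,\infty)\times U.\tag{3}$$

**(a)** By (C2) and (1), $LV_j\le-\lambda V_j$ on $\overline D$. Therefore
$$H(t,x)=e^{\lambda(t-T)}V_j(x)/l_j$$
satisfies (3), and (2) is the stated bound. It tends to $0$ by bounded convergence.

**(b)** For $t\ge0$, the matrix $e^{\Lambda t}=e^{-ct}e^{(\Lambda+cI)t}$ has nonnegative entries, because $\Lambda+cI$ does for large $c$. Take
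$$H(t,x)=(e^{\Lambda t}V(x))_i/g_i .$$
On $\overline D$ we have $H\ge0$ and $(\partial_t+L)H=(e^{\Lambda t}(\Lambda V+LV))_i/g_i\le0$. For $x\in U$ and $t\ge T$ we have $V(x)\ge l\ge e^{-\Lambda t}g$, so $H(t,x)\ge1$. Thus (3) holds, and (2) gives the bound.

Finally, (C5) implies $e^{-\Lambda t}\to0$, by the Jordan form. So $g=(\alpha/\varepsilon)\mathbf 1$ is admissible for all large $T$, and it gives $q(T)\le\varepsilon$. ∎

This completes the proof of the main theorem.

## 4. The accompanying results

Nothing in this section is needed for Theorem 1. It shows that the shorter proof loses neither the explicit tail bounds of [1] nor the verification method built on them.

### 4.1 Explicit tail bounds

For $m=1$, part (a) gives $q(T)\le e^{-\Lambda T}E[V(X_0)]/l$. This is the tail bound of [1, Proposition 1].

For general $m$, let $M$ have nonnegative off-diagonal entries, and let every eigenvalue of $\Lambda-M$ have positive real part. The tail bound of [1, Proposition 2] is
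$$q(T)\le \frac{E[V_i(X_0)]}{(e^{MT}l)_i}\qquad\text{for all large }T.\tag{4}$$
The proof there tacitly uses $M\Lambda=\Lambda M$. This holds for the suggested choice $M=\Lambda/2$, which suffices for the main theorem.

For commuting matrices, (4) is part (b) with $g=e^{MT}l>0$. Indeed,
$$e^{-\Lambda t}g=e^{-\Lambda(t-T)}e^{-(\Lambda-M)T}l$$
tends to $0$ as $T\to\infty$, uniformly in $t\ge T$.

Without commutation, (4) can fail. Take $dX_t=-X_t\,dt$, $D=\mathbb R$, $D_0=U=[1,\infty)$, $V=(x^2,x^2)$, $l=\mathbf 1$, and
$$\Lambda=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\16&0\end{pmatrix}.$$
Conditions (C1)–(C5) hold, and both eigenvalues of $\Lambda-M$ equal $1$. Let $P(X_0\ge s)=s^{-3}$ for $s\ge1$. Then $E[V_1(X_0)]=3$ and $q(T)=e^{-3T}$, while
$$(e^{MT}l)_1=\cosh4T+\tfrac14\sinh4T\ge\tfrac12e^{4T}.$$
So (4) would give $e^{-3T}\le6e^{-4T}$, which is false for $T>\log6$.

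The simpler bounds can also be sharper than the published ones. In the oscillator example [1, Example 2], $\Lambda$ is a $2\times2$ matrix with diagonal entries $0.45$ and off-diagonal entries $0.1$. The reported certificate has $l\ge\mathbf 1$ and $V\le0.19946\cdot\mathbf 1$ on $D_0$, and the published bound decays like $e^{-0.4T}$. From the same data, part (a) gives $0.19946\,e^{-0.45T}$. Part (b), with $g=e^{0.55T}\mathbf 1$, gives $0.19946\,e^{-0.55T}$.

### 4.2 The full reduction, without boundary conditions

In [1], the tail bound is added to a finite-horizon bound [1, Theorem 5]. Each of the two bounds carries a condition on $\partial D$. Lemma 2 proves the finite-horizon bound as well, and shows that the combined bound needs neither condition.

**Corollary 3.** Let $\eta>0$, and let $G\in C^{1,2}$ satisfy, for $0\le t\le T$,
$$G\ge0\text{ on }D,\qquad(\partial_t+L)G\le0\text{ on }D\setminus U,\qquad G\ge\eta\text{ on }U.$$
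Then
$$P(\exists t\le T:\tilde X_t\in U)\le E[G(0,X_0)]/\eta.$$
If, in addition, $(V,l,\Lambda)$ satisfies (C1), (C2) and (C4), and $\lambda=\Lambda_{jj}>0$, then
$$P(\exists t\ge0:\tilde X_t\in U)\le\frac{E[G(0,X_0)]}{\eta}+e^{-\lambda T}\,\frac{E[V_j(X_0)]}{l_j}.$$

*Proof.* Let $\tau=\inf\{t:X_t\in\overline U\}$ and $\kappa=T\wedge\zeta\wedge\tau$. If $\tilde X$ visits $U$ by time $T$, then $\kappa=\tau$, and $G(\tau,X_\tau)\ge\eta$ by continuity. Lemma 2 applied to $G/\eta$ gives the first bound.

If $\tilde X$ visits $U$, but not by time $T$, then $X_t\in U$ for some finite $t$ with $T<t\le\zeta$. Apply Lemma 2 with $\kappa=\zeta$ and $H=e^{\lambda(t-T)}V_j/l_j$. This function satisfies (3), and checking that did not use (C3). ∎

This matters in computation. By (1), condition (C3) forces $V_j=0$ on $\partial D$, and [1, §4] notes that such equalities may be violated by numerical solvers.

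### 4.3 The supermartingale property

We did not need [1, Theorem 2], but it too follows directly from Itô's formula. Assume (C1)–(C3) and the necessary integrability condition $E[V_i(X_0)]<\infty$. The claim is that $Y_t=(e^{\Lambda t}V(\tilde X_t))_i$ is a supermartingale.

Itô's formula gives
$$0\le Y_t=Y_0+K_t+\int_0^t\Big(e^{\Lambda s}\big[\Lambda V+1_{\{s<\zeta\}}LV\big](\tilde X_s)\Big)_i\,ds,$$
where $K$ is a continuous local martingale with $K_0=0$. The integrand is nonpositive, by (C2) before time $\zeta$ and by (C3) afterwards.

Let the stopping times $\rho_k\uparrow\infty$ localize $K$. Then $Y_{t\wedge\rho_k}$ is integrable, and
$$E[Y_{t\wedge\rho_k}\mid\mathcal F_s]\le Y_{s\wedge\rho_k}\qquad(s\le t).$$
Fatou's lemma gives $E[Y_t\mid\mathcal F_s]\le Y_s$, and in particular $EY_t\le EY_0<\infty$. ∎
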